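\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Generalized Cancelling J\"uttner Distributions\\ and the Solvability of Space-like Freeze-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when matter can freeze out across a hypersurface element with space-like normal without negative contributions, with exact conservation laws and with entropy production. A generalized Cancelling J\"uttner distribution meets these requirements whenever any distribution does, for arbitrary masses, statistics and charges. For an ideal hadron gas we prove that they can be met by every outflow at or above the frozen speed of sound, which never exceeds $1/\sqrt3$.
\end{abstract}
\maketitle

\section{Introduction}

A fluid dynamical calculation of a heavy ion collision ends on a freeze-out (FO) hypersurface, where the fluid is converted into particles. The spectrum of a species with degeneracy $g_i$ and post FO distribution $f_i$ is given by the Cooper-Frye formula \cite{CF} ($\hbar=c=1$),
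\begin{equation}
E\frac{dN_i}{d^3p}=\frac{g_i}{(2\pi)^3}\int f_i\,p^\mu d\sigma_\mu .
\end{equation}
If $d\sigma_\mu$ is space-like, a thermal $f_i$ makes the integrand negative for some momenta. Discarding these momenta violates the conservation laws, and the effect can reach about ten percent for pions \cite{OHP}. Hybrid models can compensate by removing particles that return to the fluid \cite{Pratt}, or by imposing conservation on extended patches \cite{OSK}. The local problem is to find, on a single surface element, a non-negative distribution of outgoing particles which carries the fluxes of the fluid and does not lower its entropy.

Bugaev proposed the cut-J\"uttner distribution, with parameters fixed by the conservation laws \cite{Bugaev}. Anderlik et al.\ evaluated its currents and applied it to quark gluon plasma (QGP) freezing out into a massless gas \cite{And1}. Kinetic models give smoother shapes \cite{And2,Molnar}. To imitate these, Tamo\v si\=unas and Csernai introduced the Cancelling J\"uttner (CJ) distribution \cite{TC}. They solved the massless case and found that the ansatz fits only part of the pre FO states. When an ansatz fails, one does not know whether another would succeed. For the entropy, Bugaev, Gorenstein and Greiner showed by explicit solution that it grows in the supersonic freeze-out of a massless gas without charges \cite{BGG}. We know of no such result for massive particles or mixtures.

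In the present work we introduce a generalized CJ (GCJ) distribution and prove two results. First, it solves the problem with entropy production whenever any distribution does, and we give a necessary and sufficient condition for this. Neither the CJ nor the cut-J\"uttner family has this property. Second, the condition holds for every ideal gas mixture that flows out at or above its frozen speed of sound.

The first result uses the convex duality familiar from moment closures \cite{Lev,Junk}. Maximum entropy has been applied at FO to viscous corrections \cite{ECH} and to fluctuations \cite{PS}. Bounding a half-space entropy flux by the conserved fluxes goes back to the theory of non-relativistic evaporation \cite{BGH}; see also \cite{BBW}.

\section{The Generalized Cancelling J\"uttner Distribution}

We work in the rest frame of the front (RFF), where $d\sigma_\mu=(0,1,0,0)d\sigma$. There are finitely many species, with masses $m_i\ge0$ and vectors of conserved charges $q_i$. The $q_i$ span the charge space, which may be zero-dimensional. For Boltzmann, Fermi and Bose particles, respectively, let
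\begin{equation}
\phi(y)=e^{-y},\quad \ln(1+e^{-y}),\quad -\ln(1-e^{-y}),
\end{equation}
where the last function is $+\infty$ for $y\le0$. The thermal occupation number is $-\phi'(y)$. For bosons we keep $K$ terms of the usual series, $\phi_K=\sum_{k=1}^K e^{-ky}/k$. For the other particles $\phi_K=\phi$.

The GCJ distribution is
\begin{equation}
\begin{split}
f_i&=-\Theta(p^x)\,W\,\phi_K'(y_i),\\
W&=1-e^{-\kappa p^x},\qquad y_i=\beta\cdot p-\alpha\cdot q_i ,
\end{split}
\label{GCJ}
\end{equation}
with $\kappa>0$. The conservation laws will fix $\lambda=(\alpha,\beta)$. Here $\alpha$ is arbitrary and $\beta$ lies in the open cone
\begin{equation}
\mathcal B:\quad \beta^0>\sqrt{\max(\beta^x,0)^2+\beta_\perp^2}.
\end{equation}
For Boltzmann particles, (\ref{GCJ}) is a difference of two J\"uttner exponentials. The CJ distribution of \cite{TC} is the case $\beta^\mu=\gamma(1,v,0,0)/T$, $\kappa=2\gamma v/T$.

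The construction has three features.
1) It goes to zero continuously at $p^x=0$, as the CJ distribution does, but the width $1/\kappa$ is no longer tied to the flow. A similar factor, with $p^x/|\vec p\,|$ in place of $p^x$, arises in the kinetic model of \cite{And2}.
2) The vector $\beta$ may be space-like if $\beta^x<0$. The distribution is still normalizable, because only $p^x>0$ is populated.
3) The finite $K$ keeps the Bose distribution regular, even for fluxes that would otherwise require a condensate.

\section{Conservation Laws and the Entropy Condition}
\label{sec:cons}

For functions $h_i(p)$ write
\begin{equation}
\langle h\rangle=\sum_i\frac{g_i}{(2\pi)^3}\int_{p^x>0}\frac{d^3p}{E}\,p^x h_i .
\label{meas}
\end{equation}
We call $f$ \emph{outgoing} if it vanishes for $p^x\le0$, is non-negative, is at most 1 for fermions, and has $\langle(1+E)f\rangle<\infty$. The pre FO matter supplies an energy-momentum flux $P^\nu=T^{x\nu}$, charge fluxes $J=N^x$, and an entropy flux $S_0\ge0$. It may have any equation of state and any dissipative corrections. We require
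\begin{equation}
\langle p^\nu f\rangle=P^\nu,\qquad \langle qf\rangle=J,
\label{cons}
\end{equation}
and $S[f]=\langle\sigma(f)\rangle>S_0$, where
\begin{equation}
\sigma(f)=\inf_y\,[\phi(y)+yf].
\label{sig}
\end{equation}
This is the standard kinetic entropy: $f-f\ln f$ for Boltzmann particles, and $-f\ln f\mp(1\mp f)\ln(1\mp f)$ for fermions and bosons. It is concave with $\sigma(0)=0$, so
\begin{equation}
\sigma(Rf)\ge R\,\sigma(f),\qquad 0\le R\le1 .
\label{conc}
\end{equation}

Throughout, $J$ is taken in the interior of the cone generated by the $q_i$. This is automatic if antiparticles are included. For one species with conserved number it means $J>0$. Any non-zero outgoing distribution has $P$ in the open cone
\[
\mathcal C:\quad P^x>0,\quad P^0>|\vec P| ,
\]
whose dual cone is the closure of $\mathcal B$.

Define
\begin{equation}
\Phi(\lambda)=\langle\phi(y)\rangle+\beta\cdot P-\alpha\cdot J,\qquad
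\Sigma=\inf_\lambda\Phi .
\end{equation}
By (\ref{sig}), every outgoing solution of (\ref{cons}) obeys
\begin{equation}
S[f]\le\Phi(\lambda)\quad\text{for all }\lambda .
\label{weak}
\end{equation}

{\bf Statement A.} {\it The following are equivalent.

(a) Some outgoing distribution satisfies (\ref{cons}) and has $S>S_0$.

(b) $P\in\mathcal C$ and $\Sigma>S_0$.

(c) For all sufficiently large $\kappa$ and $K$, exactly one GCJ distribution satisfies (\ref{cons}), and it has $S>S_0$.

When they hold, the entropy flux of this solution tends to $\Sigma$ as $\kappa,K\to\infty$.}

Without Pauli blocking, the conservation laws alone have an explicit solvability condition. Let $M(J)$ be the minimum of $\sum m_i\nu_i$ over $\nu_i\ge0$ with $\sum q_i\nu_i=J$.

{\bf Statement A$'$.} {\it Suppose no species obeys Fermi statistics. If $P\in\mathcal C$ and $P\cdot P>M(J)^2$, then for every $\kappa>0$ and $K\ge1$ exactly one GCJ distribution satisfies (\ref{cons}). Otherwise no non-zero outgoing distribution does.}

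Clearly (c) implies (a), and (a) implies (b) by (\ref{weak}). For the necessity in A$'$, put $U=P/\sqrt{P\cdot P}$. Then $U\cdot p>m_i$ almost everywhere, so $\sqrt{P\cdot P}=\langle U\cdot p\,f\rangle>\langle mf\rangle\ge M(J)$. We prove the remaining assertions in three steps.

{\it 1. The conservation laws as a minimum problem.} Let
\[
\Phi_{\kappa K}(\lambda)=\langle W\phi_K(y)\rangle+\beta\cdot P-\alpha\cdot J .
\]
These functions and $\Phi$ are convex, and lower semicontinuous by Fatou's lemma. By monotone convergence, $\Phi_{\kappa K}$ increases to $\Phi$ with $\kappa$ and $K$.

If $\beta\in\mathcal B$, then $\beta\cdot p$ is at least a positive multiple of $E$ on $p^x>0$, so $\Phi_{\kappa K}$ is finite and smooth. If $\beta\notin\mathcal B$, there is a unit vector $\hat k$ with $\hat k^x\ge0$ and $\beta^0\le\vec\beta\cdot\hat k$. Consider the momenta with $p^x>\delta/2$ within distance $\delta$ of the ray along $\hat k$. On this tube $\beta\cdot p\le O(\delta)+O(1/|\vec p\,|)$, while $\int Wp^xd^3p/E$ diverges at least logarithmically. Hence, for each species and every $\epsilon>0$,
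\begin{equation}
\langle W\,\Theta(\epsilon-\beta\cdot p)\rangle=\infty\qquad(\beta\notin\mathcal B).
\label{tube}
\end{equation}
In particular $\Phi_{\kappa K}=\Phi=+\infty$ for $\beta\notin\mathcal B$.

A minimum of $\Phi_{\kappa K}$ therefore lies in the open set $\beta\in\mathcal B$ and is a stationary point. The stationarity equations are exactly (\ref{cons}) for the distribution (\ref{GCJ}). The second derivative in a direction $(a,b)\ne0$ is $\langle W\phi_K''z^2\rangle>0$, where
\[
z_i=b\cdot p-a\cdot q_i .
\]
Thus there is at most one solution.

To bound its entropy, put $h=-\phi_K'(y)$. Since $\phi\ge\phi_K$ and $\phi_K$ is convex, (\ref{sig}) gives $\sigma(h)\ge\phi_K(y)+yh$. With (\ref{conc}) and (\ref{weak}), the solution obeys
\begin{equation}
\min\Phi_{\kappa K}\le S[f]\le\Sigma .
\label{sandwich}
\end{equation}

{\it 2. The minimum cannot escape to infinity.} We show that the sublevel sets of $\Phi$ are bounded under (b), and that those of $\Phi_{\kappa K}$ are bounded under the hypotheses of A$'$.

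An unbounded closed convex set contains a ray $\lambda_1+t(a,b)$, $t\ge0$, with $(a,b)\neq0$. By step 1, $b$ is in the closure of $\mathcal B$. Divide the function by $t$, let $t\to\infty$ and use Fatou's lemma. This gives $z_i\ge0$ for all non-fermions, and
\begin{equation}
\langle\max(-z,0)\rangle+b\cdot P-a\cdot J\le0 .
\label{ray}
\end{equation}
Suppose $b\notin\mathcal B$. Then (\ref{tube}) and (\ref{ray}) force $a\cdot q_i\le0$ for all $i$. As $J$ and $P$ are interior points of their cones, $-a\cdot J>0$ unless $a=0$, and $b\cdot P>0$ unless $b=0$. This contradicts (\ref{ray}). Hence $b\in\mathcal B$.

Under (b), use the Fermi identity $\phi(y)=\max(-y,0)+\phi(|y|)$. With (\ref{ray}) it gives
\[
\Phi(ta,tb)\le\langle\phi(t|z|)\rangle\longrightarrow0\qquad(t\to\infty).
\]
The limit follows by dominated convergence. Indeed, $z$ grows linearly with $E$ and is non-zero almost everywhere. For a boson, the convex function $z_i\ge0$ vanishes at no more than one point, and at most quadratically, so the logarithmic singularity of $\phi$ is integrable. We obtain $\Sigma\le0$, contrary to $\Sigma>S_0\ge0$.

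Under A$'$, let $\vartheta>0$ be the infimum of $b\cdot U$ over unit four-vectors $U\in\mathcal C$. From $z_i\ge0$ we get $a\cdot q_i\le\vartheta m_i$. Therefore
\[
a\cdot J\le\vartheta M(J)<\vartheta\sqrt{P\cdot P}\le b\cdot P,
\]
again contrary to (\ref{ray}). So $\Phi_{\kappa K}$ attains its minimum, which proves A$'$.

{\it 3. Large $\kappa$ and $K$.} Under (b), step 2 shows that $\Phi$ attains $\Sigma$ at some $\lambda_*$, and that $\Phi>\Sigma$ on a large sphere around $\lambda_*$. The subsets of this sphere on which $\Phi_{\kappa K}\le\Sigma$ are compact and decreasing, with empty intersection. They are therefore empty for large $\kappa$ and $K$. Since $\Phi_{\kappa K}(\lambda_*)\le\Sigma$, the convex function $\Phi_{\kappa K}$ then has its minimum inside the sphere.

The same compactness argument, applied to the closed ball at the level $\Sigma-\epsilon$, shows that $\min\Phi_{\kappa K}\to\Sigma$. Now (\ref{sandwich}) gives (c) and completes the proof of Statement A.

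\section{Freeze-out From a Supersonic Hadron Gas}

Now let the pre FO fluid be the same ideal gas in equilibrium, with distribution $f_0$, positive temperature and no condensate. Its densities are $e_0$, $n_0$ and $s_0>0$, its pressure is $p_0$, and $w_0=e_0+p_0$. A boost along the front removes the tangential flow, so that $u^\mu=\gamma_0(1,v_0,0,0)$ with $v_0=\tanh\eta_0$. The fluxes are
\begin{equation}
\begin{split}
P^\mu&=w_0u^\mu\sinh\eta_0+(0,p_0,0,0),\\
J&=n_0\sinh\eta_0,\qquad S_0=s_0\sinh\eta_0 .
\end{split}
\label{flux}
\end{equation}
Since $P^0-P^x=(e_0v_0-p_0)/(1+v_0)$, we have $P\in\mathcal C$ exactly when $v_0>p_0/e_0$.

Let $k$, $E_k$ and $V=k/E_k$ be the momentum, energy and speed of a particle in the fluid rest frame, and write $\int_k=\sum_ig_i\int d^3k/(2\pi)^3$. The frozen speed of sound $c_\infty$ describes an isotropic change of volume without re-equilibration. It is given by
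\begin{equation}
w_0c_\infty^2=\frac19\int_k f_0\,kV(5-V^2).
\label{cinf}
\end{equation}
We have $p_0=\frac13\int_kf_0kV$ and $w_0=\frac13\int_kf_0E_k(3+V^2)$. Also $V^2(5-V^2)\le3+V^2$ for $V\le1$. Hence
\begin{equation}
c_\infty^2\le\min\Big(\frac13,\ \frac{5p_0}{3w_0}\Big).
\label{cbound}
\end{equation}
The equilibrium speed of sound is denoted by $c_s$.

{\bf Statement B.} {\it Conditions (a)--(c) hold whenever $v_0\ge c_\infty$, for all masses, statistics and chemical potentials. They hold whenever $v_0\ge c_s$ if the isentrope extends to zero density and the pressure is a convex function of the entropy density on it. This includes (i) every Boltzmann mixture with separately conserved particle numbers, and (ii) a single species without conserved charge, of any mass and statistics.}

{\it 1. An auxiliary expansion.} We use a family of isotropic distributions, labelled by a volume factor $\tau\ge1$ and equal to $f_0$ at $\tau=1$. Their charge and entropy densities are $n_0/\tau$ and $s_0/\tau$. Write their energy density as $\varepsilon(\tau)/\tau$. We need the pressure $\Pi=-d\varepsilon/d\tau$ to obey
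\begin{equation}
\Pi(\tau)\ge p_0-w_0c^2(1-1/\tau),\qquad c^2\le1/3,
\label{tang}
\end{equation}
for some $0<c\le v_0$.

For the first assertion take the distributions $f_0(\tau^{1/3}k)$. They have
\[
\varepsilon(\tau)=\int_kf_0\sqrt{m^2+k^2\tau^{-2/3}},\qquad \Pi(1)=p_0 .
\]
Differentiation shows that $d\Pi/d(1/\tau)$ is the right side of (\ref{cinf}), with $kV(5-V^2)$ evaluated at momentum $k\tau^{-1/3}$. This expression increases with momentum. So $\Pi$ is convex in $1/\tau$ and lies above its tangent, which is (\ref{tang}) with $c=c_\infty$.

For the second assertion take the equilibrium isentrope. Convexity gives the same inequality with $c=c_s$. Equilibrium minimizes the energy at given charges and entropy, and the two families share $\varepsilon(1)$ and $\varepsilon'(1)$. Comparing $\varepsilon''(1)=w_0c^2$ gives $c_s\le c_\infty$, so $c_s^2\le1/3$.

In both cases $\Pi\to0$ as $\tau\to\infty$. Then (\ref{tang}) and $e_0\ge3p_0$ give $c^2\ge p_0/w_0>(p_0/e_0)^2$. Thus $P\in\mathcal C$.

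It now suffices to prove
\begin{equation}
\Phi(\lambda)>S_0\quad\text{for every }\lambda .
\label{goal}
\end{equation}
Indeed, (\ref{goal}) gives $\Sigma\ge S_0>0$. Step 2 of Sec.~\ref{sec:cons} used only $P\in\mathcal C$ and $\Sigma>0$, so the infimum is attained, and $\Sigma>S_0$.

The function $\Phi$ is convex and even in $\beta_\perp$, so we may set $\beta_\perp=0$. We may also assume $\Phi(\lambda)<\infty$. Then $\beta^\mu=\beta^0(1,v,0,0)$ with $\beta^0>0$ and $-\infty<v<1$. The two ranges $v<v_0$ and $v\ge v_0$ need different arguments.

{\it 2. The range $v<v_0$.} We cut $f_0$ and rescale each shell of fixed $E_k$ so that it keeps its net flux. A prescription in this spirit, which preserves particle numbers, is due to Sinyukov \cite{Sin}.

We have $p^x=\gamma_0E_k(V\cos\theta+v_0)$. The angular mean of $V\cos\theta+v_0$ is $v_0$. For $V>v_0$ the mean of its positive part is $(V+v_0)^2/4V$. So put
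\[
\tilde f=\Theta(p^x)Rf_0,\qquad
R=\begin{cases}\dfrac{4Vv_0}{(V+v_0)^2},&V>v_0,\\[2mm] 1,&V\le v_0.\end{cases}
\]
Then $\langle R\,G\rangle=\sinh\eta_0\int_kG$ for any integrable $G_i(E_k)$. The fluxes of $\tilde f$ therefore satisfy $\tilde J=J$ and $u\cdot\tilde P=u\cdot P$. Since $R\le1$, (\ref{conc}) gives $S[\tilde f]\ge S_0$. Moreover $\tilde P^x<P^x$, because the weight $(p^x)^2/E$ in $T^{xx}$ is positive for both signs of $p^x$.

It follows that $\beta\cdot(P-\tilde P)=\beta^0(v_0-v)(P^x-\tilde P^x)>0$. Applying (\ref{weak}) to $\tilde f$ with its own fluxes, we find
\[
\Phi(\lambda)\ge S[\tilde f]+\beta\cdot(P-\tilde P)>S_0 .
\]

{\it 3. The range $v\ge v_0$.} Here $\beta=U/T$ and $\alpha=\mu/T$, where $U^\mu=(\cosh\eta,\sinh\eta,0,0)$ and $\eta\ge\eta_0$. The minimum of $y_i$ over all momenta lies in $p^x\ge0$. Hence the equilibrium pressure
\[
p(T,\mu)=T\int_k\phi\big((E_k-\mu\cdot q)/T\big)
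\]
is finite, also for bosons. Extending the integral $\langle\phi(y)\rangle$ to $p^x<0$ adds a negative amount. By covariance the extended integral is $p(T,\mu)\sinh\eta/T$.

Choose $\tau=\sinh\eta/\sinh\eta_0$. Applying (\ref{sig}) to the auxiliary distribution with this $\tau$ gives
\[
\tau\,p(T,\mu)\ge Ts_0+\mu\cdot n_0-\varepsilon(\tau).
\]
From (\ref{flux}), $U\cdot P=[w_0\cosh(\eta-\eta_0)-p_0\tau]\sinh\eta_0$. Combining these facts, we obtain
\begin{equation}
\begin{split}
T\,[\Phi(\lambda)-S_0]&>\Delta(\tau)\sinh\eta_0,\\
\Delta(\tau)&=w_0\cosh(\eta-\eta_0)-p_0\tau-\varepsilon(\tau).
\end{split}
\end{equation}
The function $\Delta$ depends on neither $T$ nor $\mu$, and $\Delta(1)=0$. Using $d\eta/d\tau=\sinh\eta_0/\cosh\eta$ and (\ref{tang}),
\begin{equation}
\begin{split}
\frac{\Delta'(\tau)}{w_0}&\ge\frac{\sinh\eta_0\sinh(\eta-\eta_0)}{\cosh\eta}-c^2\Big(1-\frac1\tau\Big)\\
&=\Big(1-\frac1\tau\Big)\Big[\frac{v_0v}{1+v_0t}-c^2\Big],
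\end{split}
\label{dD}
\end{equation}
where $t=\tanh\frac{\eta-\eta_0}2\in[0,1)$. The second line follows from $\sinh\eta-\sinh\eta_0=2\cosh\frac{\eta+\eta_0}2\sinh\frac{\eta-\eta_0}2$.

Velocity addition gives
\[
v=\frac{v_0+2t+v_0t^2}{1+2v_0t+t^2}.
\]
At fixed $t$, both $v$ and $v_0/(1+v_0t)$ increase with $v_0$. So it is enough to check the square bracket in (\ref{dD}) at $v_0=c$, where it equals
\[
\frac{ct\,(2-3c^2-2c^3t-c^2t^2)}{(1+ct)(1+2ct+t^2)} .
\]
This is non-negative, since $3c^2+2c^3t+c^2t^2\le6c^2\le2$. Hence $\Delta\ge0$, and (\ref{goal}) is proved.

{\it 4. Convexity in cases (i) and (ii).} For one Boltzmann species, $x=(E_k-m)/T$ has a density proportional to $\rho(x)e^{-x}$. Here $\rho=(x+\hat m)\sqrt{x(x+2\hat m)}$ and $\hat m=m/T$. Denoting averages by a bar, integration by parts gives $\overline{(x-A)G}=\overline{xG'}$ for polynomials $G$, with
\[
A=1+\frac{x\rho'}{\rho}=\frac32+\frac{x}{x+\hat m}+\frac{x}{2(x+2\hat m)} .
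\]
The function $A$ is non-decreasing and lies in $[3/2,3]$. Let $C_2$ and $C_3$ be the central moments of $x$. Taking $G=1$, $x-\bar x$ and $(x-\bar x)^2$, we get $\bar x=\bar A$ and
\begin{align*}
C_2&=\bar x+\mathrm{Cov}(A,x)\ge\tfrac32,\\
C_3&=2C_2+\overline{(A-\bar x)(x-\bar x)^2}\le\tfrac72C_2 .
\end{align*}
The heat capacity per particle is $c_V=C_2$, and $T\,dc_V/dT=C_3-2C_2\le\frac32c_V$. Both bounds on $c_V$ pass to mixtures of fixed composition.

On an isentrope the total density $n$ is proportional to $s$ and obeys $d\ln n=c_V\,d\ln T$. With $p=nT$ this gives $dp/dn=T+T/c_V$. Its derivative with respect to $T$ is at least $1-1/(2c_V)>0$, which proves (i).

In case (ii), $\sigma(-\phi'(x))=\int_x^\infty y\phi''(y)dy$, so
\[
s(T)\propto\iint_{E>m,\ y>E/T}\!\!E^2\sqrt{E^2-m^2}\;y^2\phi''(y)\,\frac{dE}{E}\frac{dy}{y}.
\]
In the variables $(\ln E,\ln y,\ln T)$ the domain is convex and the integrand is log-concave. The latter holds because $E^2/(E^2-m^2)$ is non-increasing, and $d\ln\phi''/d\ln y$ equals $-y$, $-y\tanh(y/2)$ or $-y\coth(y/2)$. Marginals of log-concave functions are log-concave \cite{Prek}. Hence $c_s^{-2}=d\ln s/d\ln T$ does not increase with $T$. So $dp/ds=Tc_s^2$ increases, which proves (ii) and completes the proof of Statement B.

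The convexity assumption cannot simply be dropped, as an artificial example shows. Take two Boltzmann species without charges. One is massless, with pressure $p_1$. The other has $m=100\,T$, and a degeneracy so large that its pressure is $p_1/100$. Then $e_0\le4.03p_1$, $w_0\le5.04p_1$ and $T\,de_0/dT\ge112p_1$. Thus $c_s^2=w_0/(T\,de_0/dT)\le0.045$, whereas $p_0/e_0>1/4$. For $0.22\le v_0\le0.25$ the flow is faster than $c_s$, yet $P\notin\mathcal C$, and no outgoing distribution exists.

Statement B has two further consequences. First, $\Phi$ is convex with bounded sublevel sets, so it grows at least linearly. The concave function $\Sigma(P,J)$ is therefore finite, hence continuous, near the fluxes (\ref{flux}). So (a)--(c) survive sufficiently small dissipative corrections. Second, only the fluxes enter. Any matter that can be joined to a flow covered by Statement B, through an ordinary discontinuity with non-decreasing entropy, can also freeze out directly.

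\section{Freeze-out From QGP}

For a Boltzmann species the matching requires only a one-dimensional integral. With $\beta_\perp=0$, the azimuthal integration turns $d^3p/E$ into $2\pi\,dE\,dp^x$, so
\begin{equation}
\langle We^{-y}\rangle=\frac{ge^{\alpha\cdot q}}{4\pi^2\beta^0}\int_0^\infty\! x(1-e^{-\kappa x})\,e^{\beta^xx-\beta^0\sqrt{m^2+x^2}}dx .
\label{1d}
\end{equation}
Let us take the case treated in \cite{TC,And1}: a perfect fluid freezing out into one massless species with conserved number. Its fluxes are $J=n_0\gamma_0v_0>0$ and
\[
P^x=\gamma_0^2(e_0v_0^2+p_0),\quad P^-\equiv P^0-P^x=\frac{e_0v_0-p_0}{1+v_0}.
\]
Put $\omega=\beta^0-\beta^x$ and $\zeta=\omega/(\omega+\kappa)$. Then (\ref{1d}) equals $ge^\alpha[\omega^{-2}-(\omega+\kappa)^{-2}]/(4\pi^2\beta^0)$, and $\beta\cdot P=\beta^0P^-+\omega P^x$. Differentiating $\Phi_{\kappa K}$ with respect to $\alpha$, $\beta^0$ and $\omega$ at fixed $\kappa$ gives, for any chosen $0<\zeta<1$,
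\begin{equation}
\begin{split}
\beta^0&=\frac{J}{P^-},\quad \omega=\frac{2\chi J}{P^x},\quad \kappa=\frac{1-\zeta}{\zeta}\,\omega,\\
e^\alpha&=\frac{4\pi^2J\beta^0\omega^2}{g(1-\zeta^2)},\quad \chi=\frac{1+\zeta+\zeta^2}{1+\zeta}.
\end{split}
\label{sol}
\end{equation}

The three families can be compared through the ratio $r=P^x/P^0$. With $v=\beta^x/\beta^0$, (\ref{sol}) gives $r/(1-r)=2\chi/(1-v)$.

1. The CJ distribution has $\zeta=(1-v)/(1+v)$ and $0<v<1$. Then $r=(3+v^2)/4$, as in \cite{TC}, so it covers $3/4<r<1$.

2. The cut-J\"uttner distribution has $\zeta=0$ and $|v|<1$. Then $r=2/(3-v)$, so it covers $1/2<r<1$.

3. The GCJ distribution covers $0<r<1$, for every $\zeta$. Outside this range there is no outgoing distribution.

The minimum of $\Phi$ is at (\ref{sol}) with $\zeta=0$, which gives
\[
\Sigma=J\Big[4+\ln\frac{gP^-(P^x)^2}{16\pi^2J^4}\Big].
\]
For $\zeta>0$ we find $\min\Phi_{\kappa K}=J(2+2\chi-\alpha)$, which equals $\Sigma+2J(\chi-1-\ln\chi)+J\ln(1-\zeta^2)$. By (\ref{sandwich}), smoothing the cut costs at most $-\ln(1-\zeta^2)$ in entropy per particle. Freeze-out with entropy production is thus possible if and only if $e_0v_0>p_0>-e_0v_0^2$ and
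\begin{equation}
\frac{s_0}{n_0}<4+\ln\frac{g\,(e_0v_0-p_0)(e_0v_0^2+p_0)^2}{16\pi^2(1+v_0)\,n_0^4v_0^4}.
\label{crit}
\end{equation}

As a check, let the fluid be the same massless gas. Then (\ref{crit}) reads $(3v_0-1)(3v_0^2+1)^2>16v_0^4(1+v_0)$, which is also the condition that follows from the chargeless solution of \cite{BGG}. It factorizes as $(1-v_0)^2(11v_0^3-3v_0^2+v_0-1)>0$, that is, $v_0>0.479\ldots$. This agrees with Statement B. It also shows that $c_\infty$ cannot be replaced there by $0.82\,c_\infty$.

The newly covered range contains physically admissible QGP states. The two-flavor Bag Model has
\[
p_0=\frac{37\pi^2}{90}T_0^4+\frac{\mu_0^2T_0^2}{9}+\frac{\mu_0^4}{162\pi^2}-B .
\]
Take $\mu_0=6\pi T_0$ and $B=1117\pi^2T_0^4/90$. For $T_0=60$~MeV this means $B^{1/4}\simeq200$~MeV and $n_0\simeq0.59$~fm$^{-3}$, within the range studied in \cite{TC}. Then $p_0=0$, so $r=v_0$, and
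\[
n_0=\frac{20\pi}{3}T_0^3,\quad \frac{s_0}{n_0}=\frac{217\pi}{150},\quad \frac{e_0}{n_0}=\frac{1117\pi}{150}T_0 .
\]
The CJ distribution needs $v_0>3/4$, and the cut-J\"uttner distribution needs $v_0>1/2$. With the nucleon degeneracy $g=4$, (\ref{crit}) becomes $v_0/(1+v_0)>0.111\ldots$. The GCJ distribution therefore works for $v_0>0.125\ldots$, and no distribution works below this value.

\section{Conclusions}

Space-like freeze-out with entropy production and without negative contributions is possible exactly when $P\in\mathcal C$ and $\Sigma>S_0$. The GCJ distribution then provides a continuous solution, which is the unique minimum of a convex function. So if it fails for all $\kappa$ and $K$, no other choice of outgoing distribution can succeed.

For an ideal hadron gas the condition holds on every surface element with $v_0\ge c_\infty$. By (\ref{cbound}), a sufficient test in a hydrodynamical calculation is $v_0^2\ge\min(1/3,\,5p_0/3w_0)$. For a chemically frozen Boltzmann gas, and for a massive pion gas without conserved charge, the ordinary speed of sound is enough. Elements with $v_0\le p_0/e_0$ admit no local solution and require back-flow or a non-local treatment. In between, Statement A decides.

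These results use only the conservation laws and the second law. They do not determine the width $1/\kappa$, which has to come from a kinetic description of the FO layer, and they do not address the mechanical stability of the front.

\end{document}
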